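\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exampl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\tG}{\mathcal G}
\newcommand{\nucong}{\cong_\nu}
\newcommand{\res}[2]{|\Re(#1,#2)|}
\newcommand{\hp}[1]{#1^{\langle c\rangle}}
\newcommand{\xl}[2]{{}^{[#2]}#1}

\begin{document}

\title{Layered resultants and block triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16Y60, 13P15; Secondary 14T10, 15A15}
\keywords{Layered domains, supertropical algebra, resultants, permanents,
primary polynomials, Newton polygons.}

\begin{abstract}
We give a short proof of the theorem of Izhakian, Knebusch, and Rowen that
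the layered resultant of two polynomials is the product of the resultants of
their primary factors. One inequality shows that the Sylvester matrix may be
replaced by a block triangular matrix, with one block for each root. The
argument needs neither induction nor division of coefficients, and applies to
an arbitrary sorting semiring. It also yields the multiplicativity of the
resultant up to $\nu$-value.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

In the max-plus algebra, a sum remembers only the size of its largest summand.
The layered domains of Izhakian, Knebusch, and Rowen \cite{IKR} retain more:
each element has a layer as well as a size (its $\nu$-value), and the layers
are added when there is a tie. The resultant $\res fg$, defined as the
permanent of the Sylvester matrix, thus depends on \emph{all} the terms of
largest $\nu$-value. It is not multiplicative in general. The main theorem of
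\cite{IKR} in this direction, \cite[Theorem~8.33]{IKR}, says that nevertheless
\begin{equation}\label{eq:main}
\res fg=\prod_{a,b}\res{f_a}{g_b},
\end{equation}
where $f=\prod_a f_a$ and $g=\prod_b g_b$ are primary decompositions. Its
companion, \cite[Theorem~8.25]{IKR}, is the relation
$\res f{gh}\nucong\res fg\res fh$.

The proof in \cite{IKR} expands the permanent along the first column
(Lemma~8.16), finds its $\nu$-value by a double induction (Theorem~8.20), and
then treats separately polynomials without common roots (Proposition~8.26) and
polynomials sharing their lowest root (Lemma~8.32). We have two objectives:

\begin{itemize}
\item Identify all the dominant terms of the permanent in one step, and read
off \eqref{eq:main}.
\item Derive the other multiplicative properties of the resultant from this
description, also for polynomials having no primary decomposition.
\end{itemize}

In \S\ref{sec:back} we fix the setting and recall the Newton polygon.
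In \S\ref{sec:res} we show that the resultant is the product of the resultants
of the homogeneous parts (Theorem~\ref{thm:blocks}); Equation~\eqref{eq:main}
follows in a few lines (Theorem~\ref{thm:main}). The applications are in
\S\ref{sec:mult}. No result of \cite{IKR}, nor of the papers mentioned next, is
used in the proofs.

The ingredients have a history. Adding constants to rows and columns in order
to recognize the dominant terms of a permanent is the idea behind the
Hungarian method of Egerv\'ary and Kuhn \cite{K};
cf.~\cite[Proposition~3.10]{AGG}. Scaling a resultant matrix by means of lifted
Newton polytopes goes back to Canny and Emiris \cite{CE}. For the classical
resultant, the analog of Theorem~\ref{thm:blocks} is the product formula for
initial forms of Sturmfels \cite[Theorem~4.1]{St}, which followed \cite{GKZ};
D'Andrea, Jeronimo, and Sombra \cite[Theorems~1.1 and~1.2]{DJS} generalized it
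and proved a version for Canny--Emiris determinants. These statements concern
determinants, in which some of the terms contributing to the layer cancel. Our
proof adapts this circle of ideas to the permanent.

On the tropical side, Odagiri \cite{O} computed the max-plus resultant, and his
formula was extended to idempotent semirings in \cite{HKSS}. The supertropical
resultant was studied in \cite{IR}. For max-plus polynomials with simple roots,
Hong and Sendra \cite[Lemma~21]{HS} showed by exchange arguments that the
dominant permutations are those which sort the combined list of roots. Our
labeling of the rows is the same as theirs.

\section{Background}\label{sec:back}

\subsection{Layered domains}

Throughout, $R$ is a commutative semiring with zero, $\Gamma$ is a divisible,
totally ordered Abelian group, written additively, and
$v:R\to\Gamma\cup\{-\infty\}$ is a map satisfying:
\begin{enumerate}
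\item[V1.] $v(xy)=v(x)+v(y)$, and $v(x)=-\infty$ iff $x=0_R$.
\item[V2.] $v(x+y)=\max\{v(x),v(y)\}$.
\item[V3.] $x+y=x$ whenever $v(x)>v(y)$.
\end{enumerate}
We call $v(x)$ the \textbf{value} of $x$, and write $x\nucong y$ when
$v(x)=v(y)$. By V2 and V3, \emph{a finite sum equals the sum of its summands of
largest value}.

\begin{exampl}\label{ex:layered}
Let $L$ be a commutative semiring, not necessarily with zero, and $\tG$ a
cancellative, totally ordered Abelian monoid. The layered domain $R(L,\tG)$
consists of the symbols $\xl a\ell$, where $a\in\tG$, and $\ell\in L$ is the
\textbf{layer}. Its operations are
\[
\xl ak\cdot\xl b\ell=\xl{(ab)}{k\ell},\qquad
\xl ak+\xl a\ell=\xl a{k+\ell},\qquad
\xl ak+\xl b\ell=\xl ak\quad\text{for } a>b.
\]
Adjoin $0_R$, let $\Gamma$ be the divisible hull of the group of fractions
of $\tG$, and put $v(\xl a\ell)=a$. Then V1--V3 hold.

They hold likewise in any layered domain whose monoid of $\nu$-values is
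cancellative, V2 and V3 being consequences of the axioms of $\nu$-bipotence and
supertropicality. This includes the uniform layered $1$-semifields, over which
primary decompositions are defined in \cite[\S7]{IKR}.
\end{exampl}

\subsection{Roots and homogeneous parts}

As in \cite[\S7]{IKR}, polynomials are taken to have nonzero constant term;
Remark~\ref{rem:forms} shows that nothing is lost.

Let $f=\sum_{i=0}^m\al_i\la^i$ have degree $m$. Its \textbf{Newton polygon} is
the least concave sequence $A(0),\dots,A(m)$ in $\Gamma$ such that
$A(i)\ge v(\al_i)$ for all $i$. Equality holds at the vertices, that is, at
$0$, at $m$, and wherever the slope changes. The \textbf{roots} of $f$ are
\[
a_0\le\dots\le a_{m-1},\qquad a_i:=A(i)-A(i+1).
\]
For $c\in\Gamma$, put $F(c):=\max_i\,(v(\al_i)+ic)$, and call the monomials
$\al_i\la^i$ attaining this maximum \textbf{dominant at} $c$.

Suppose that $p$ of the roots are $<c$, and $p'$ of them are $\le c$. Passing
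from $i$ to $i+1$ changes $A(i)+ic$ by $c-a_i$, so $A(i)+ic$ is maximal
precisely for $p\le i\le p'$. Since $p$ and $p'$ are vertices, this maximum is
$F(c)$. Thus
\begin{equation}\label{eq:newton}
A(i)+ic\le F(c),\qquad\text{with equality iff }\ p\le i\le p',
\end{equation}
and $p,p'$ are the lowest and highest degrees of the monomials dominant at $c$.

\begin{defn}
The \textbf{homogeneous part} $\hp f$ is the sum of the monomials of $f$
dominant at $c$, with the factor $\la^p$ removed.
\end{defn}

Its degree $p'-p$ is the multiplicity of $c$ as a root of $f$. In particular,
$\hp f$ is a constant unless $c$ is a root.

\begin{lem}\label{lem:gauss}
$\hp{(fg)}=\hp f\hp g$.
\end{lem}

\begin{proof}
The quantity $v(\al)+ic$ attached to a monomial $\al\la^i$ is additive under
multiplication. Among the products of a monomial of $f$ and a monomial of $g$,
it is therefore largest precisely when both are dominant at $c$. By V2 and V3,
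these products add up to the sum of the monomials of $fg$ dominant at $c$.
\end{proof}

A polynomial $\sum_i\al_i\la^i$ of degree $t$ is $a$-\textbf{primary} if
$\al_i\nucong a^{t-i}$ whenever $\al_i\ne0_R$. All of its roots then equal
$v(a)$. A \textbf{primary decomposition} is a factorization $f=\prod_af_a$ into
$a$-primary polynomials, the elements $a$ having distinct values.

\section{Layered resultants}\label{sec:res}

We keep the above notation for $f$, and write $B(j)$, $b_j$, $G(c)$, $q$, $q'$
for the corresponding data of a polynomial $g=\sum_{j=0}^n\bt_j\la^j$ of
degree $n$.

\begin{defn}
The \textbf{Sylvester matrix} $\Re(f,g)$ has as its rows the coefficient
vectors of
\[
f,\ \la f,\ \dots,\ \la^{n-1}f,\qquad g,\ \la g,\ \dots,\ \la^{m-1}g,
\]
column $k$ holding the coefficients of $\la^k$, for $0\le k<m+n$. The
\textbf{resultant} is its permanent $\res fg$. The empty matrix has permanent
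$1_R$.
\end{defn}

The main diagonal of $\Re(f,g)$ consists of the nonzero entries $\al_0$ and
$\bt_n$. Also, for any constant $\gamma\ne0_R$,
\begin{equation}\label{eq:const}
\res{\gamma f}g=\gamma^n\res fg=\res\gamma g\,\res fg,
\end{equation}
and symmetrically in the second argument.

\subsection{Reduction to homogeneous parts}

\begin{thm}\label{thm:blocks}
For any polynomials $f$ and $g$,
\[
\res fg=\prod_{c\in\Gamma}\res{\hp f}{\hp g}.
\]
(The factor at $c$ is $1_R$ unless $c$ is a root of $f$ or of $g$.)
\end{thm}

\begin{proof}
Label the row $\la^jf$ by $b_j$, and the row $\la^ig$ by $a_i$. Give the same
$m+n$ labels to the columns, in increasing order. Thus the label $c$ is
carried by
\begin{gather*}
\text{the rows }\la^jf\ \ (q\le j<q')\quad\text{and}\quad
\la^ig\ \ (p\le i<p'),\\
\text{the columns }k\ \ (p+q\le k<p'+q').
\end{gather*}

A nonzero entry $\al_i$ of the row $\la^jf$ lies in column $k=i+j$. Letting $c$
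be the label of this column, define the \textbf{weight} of the entry to be
\begin{equation}\label{eq:weight}
\begin{split}
&v(\al_i)+B(j)+\big(kc-F(c)-G(c)\big)\\
&\qquad=\big(v(\al_i)+ic-F(c)\big)+\big(B(j)+jc-G(c)\big)\ \le\ 0.
\end{split}
\end{equation}
The inequality comes from the definition of $F$ and from \eqref{eq:newton}
for $g$, which also show that
\begin{equation}\label{eq:tight}
\text{the weight is }0\quad\text{iff}\quad
\al_i\la^i\text{ is dominant at }c\ \text{ and }\ q\le j\le q'.
\end{equation}
Treat the rows $\la^ig$ in the same way, interchanging $f$ and $g$. Let $M$ be
obtained from $\Re(f,g)$ by replacing the entries of negative weight by $0_R$.

Since $j\ge q$ means $b_j\ge c$, and $i\ge p$ means $a_i\ge c$, every nonzero
entry of $M$ has row label at least as large as its column label. So $M$ is
block triangular once its rows are sorted by label. In the diagonal block
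labeled $c$, by \eqref{eq:tight}, each row retains exactly the coefficients of
the monomials dominant at $c$. Numbering the columns of this block from $0$,
its rows are therefore $\la^{j-q}\hp f$ for $q\le j<q'$, and $\la^{i-p}\hp g$
for $p\le i<p'$. In other words, the block is $\Re(\hp f,\hp g)$, and
\[
|M|=\prod_c\res{\hp f}{\hp g}.
\]

Finally, by the first line of \eqref{eq:weight}, weights are obtained from
values by adding a constant to each row and to each column. Hence the terms of
$\res fg$ of largest value are those of largest total weight. The total weight
is at most $0$, and the main diagonals of the blocks provide a term attaining
$0$. So the terms of largest value are just the nonzero terms of $|M|$, and
$\res fg=|M|$.
\end{proof}

\subsection{Primary decompositions}

\begin{thm}\label{thm:main}
Suppose $f=\prod_rf_r$ and $g=\prod_sg_s$, where no two of the $f_r$ have a
common root, and no two of the $g_s$ have a common root. Then
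\[
\res fg=\prod_{r,s}\res{f_r}{g_s}.
\]
In particular, \eqref{eq:main} holds for any primary decompositions of $f$
and $g$.
\end{thm}

\begin{proof}
Fix $c$. By Lemma~\ref{lem:gauss}, $\hp f=\prod_r\hp{f_r}$ and
$\hp g=\prod_s\hp{g_s}$. Each of these products has at most one nonconstant
factor, so \eqref{eq:const} gives
\[
\res{\hp f}{\hp g}=\prod_{r,s}\res{\hp{f_r}}{\hp{g_s}}.
\]
Multiply over all $c$, and apply Theorem~\ref{thm:blocks} to both sides.
\end{proof}

This completes the proof of the main theorem. Here is what it does in a small
case.

\begin{exampl}
In logarithmic notation over $R(\mathbb N,\mathbb R)$, take $f=\la^2+5\la+7$
and $g=\la^2+4\la+6$, with all coefficients of layer $1$, as in
\cite[Example~8.30]{IKR}. The rows $f,g,\la f,\la g$ have the labels $2,2,4,5$.
We add $6,7,4,5$ to these rows, and subtract $13,11,9,5$ (values of
coefficients of $fg$) from the columns:
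\[
\begin{pmatrix}7&5&0&\\ 6&4&0&\\ &7&5&0\\ &6&4&0\end{pmatrix}
\ \longmapsto\
\left(\begin{array}{cc|c|c}
0&0&-3&\\ 0&0&-2&\\ \hline &0&0&-1\\ \hline &0&0&0
\end{array}\right).
\]
The three diagonal blocks of the left matrix have permanents $\xl{11}2$, $5$,
and $0$, so $\res fg=\xl{16}2$.
\end{exampl}

\begin{rem}\label{rem:forms}
(i) Expansion along the first column gives
$\res f{\la g}=\al_0\res fg=\res f\la\res fg$, whatever the constant terms may
be, and symmetrically. So powers of $\la$ split off, and may be admitted as
factors in Theorem~\ref{thm:main}.

(ii) In \cite{IKR} a polynomial is often replaced by its essential form or its
full form. By Theorem~\ref{thm:blocks}, monomials lying strictly below the
Newton polygon do not affect the resultant. Over $R(L,\tG)$ with $0\in L$,
inserting coefficients of layer $0$ along the polygon does not affect it
either, since the new terms have layer $0$ and do not exceed the largest value.
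Thus Theorem~\ref{thm:main} holds under either convention.
\end{rem}

\section{Multiplicativity}\label{sec:mult}

The resultant is symmetric, so we only consider products in the second
argument. We first recover the value found in \cite[Theorem~8.20]{IKR},
together with \cite[Theorem~8.25]{IKR}.

\begin{cor}\label{cor:value}
For any polynomials $f$, $g$, and $h$:
\begin{enumerate}
\item[(i)] $v(\res fg)=n\,v(\al_m)+m\,v(\bt_n)+\sum_{i,j}\max\{a_i,b_j\}$.
\item[(ii)] $\res f{gh}\nucong\res fg\res fh$.
\item[(iii)] $\res f{gh}=\res fg\res fh$ if no root is common to all three
polynomials.
\end{enumerate}
\end{cor}

\begin{proof}
(i): The term formed by the main diagonals of the blocks of $M$ has largest
value. From the row $\la^jf$, labeled $c=b_j$, it takes $\al_p$, and from the
row $\la^ig$, labeled $c=a_i$, it takes $\bt_{q'}$. Their values are
\[
A(p)=v(\al_m)+\sum_{i:\ a_i\ge b_j}a_i,\qquad
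B(q')=v(\bt_n)+\sum_{j:\ b_j>a_i}b_j.
\]
Now add over all the rows.

(ii): By Lemma~\ref{lem:gauss}, the roots of $gh$ are those of $g$ together with
those of $h$, counting multiplicities. Apply (i).

(iii): For each $c$, one of $\hp f,\hp g,\hp h$ is constant, so the identity
holds for this triple by \eqref{eq:const}. Multiply over all $c$.
\end{proof}

\subsection{Truncated layers}

Finally we turn to \cite[Theorem~8.37]{IKR}, where the two sides of
Corollary~\ref{cor:value}(ii) are compared up to layer $4$ with the aid of
machine computations. A count of terms suffices. For $k,\ell\in L$ we write
$k\ge\ell$ when $k=\ell$ or $k\in\ell+L$.

\begin{thm}\label{thm:trunc}
Let $R$ be $R(L,\tG)$ with zero adjoined, where $\ell\ge1$ for all $\ell\in L$.
If $\res f{gh}\ne\res fg\res fh$, then the left side has layer $\ge5$, and the
right side has layer $\ge4$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:blocks} and Lemma~\ref{lem:gauss}, equality also fails for
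some triple $\hp f,\hp g,\hp h$. The factors coming from the other roots cannot
lower the layers, so we may replace $f,g,h$ by this triple. Let $m,n,t$ be the
degrees. They are positive, by \eqref{eq:const}. Moreover $m\ge2$, since for
$u=\sum_ju_j\la^j$ of degree $N$, the resultant
$\res{\al_0+\al_1\la}u=\sum_ju_j\al_0^j\al_1^{N-j}$ is multiplicative in $u$.

Let $u$ be $g$, $h$, or $gh$, where we expand $gh$ without collecting like
terms. All the nonzero terms of $\res fu$ have weight $0$, and hence the same
value, so the layer of $\res fu$ is at least their number.

For each $0\le i<m$, choose a monomial of $u$, of degree $d_i$, in such a way
that $i\mapsto i+d_i$ permutes $\mathbb Z/m\mathbb Z$. Each such choice extends
to a nonzero term. Indeed, matching the row $\la^iu$ with column $i+d_i$
occupies one column in each residue class. Match the row $\la^jf$ with column
$j$ if $j$ precedes the occupied column of its class, and with column $j+m$
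otherwise.

Constant choices of an extreme monomial give two terms for $g$, and two
for $h$. Thus the right side has layer $\ge4$. For $gh$, the four products of
extreme monomials, of degrees $0,n,t,n+t$, give four constant choices, and it
remains to find a nonconstant one. If $n$ does not generate
$\mathbb Z/m\mathbb Z$, take $d_i=n$ on the subgroup that it generates, and
$d_i=0$ elsewhere. Otherwise, follow the cycle $0,t,t+n,t+2n,\dots$ until it
first returns to $0$; take $d_0=t$, $d_i=n$ on the rest of the cycle, and
$d_i=0$ elsewhere. The third of the four products is then chosen exactly once,
so the choice is nonconstant, as $m\ge2$.
\end{proof}

In view of Corollary~\ref{cor:value}(ii), $\res f{gh}$ therefore
$\ell$-surpasses $\res fg\res fh$ for $\ell=1,2,3,4$, in the terminology of
\cite{IKR}. The two are equal when $L$ is $\mathbb N$ truncated at $4$ or less,
and in particular in the standard supertropical case.

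\begin{rem}
Although \cite[Theorem~8.37]{IKR} is stated for any non-negative $L$, it needs
a restriction such as $\ell\ge1$. Take $L=\mathbb Q_{>0}$, and denote elements
of value $0$ by their layers. For $f=\la^2+\frac14$ and $g=h=\la+\frac12$, we
find $\res fg\res fh=\frac14$, whereas $\res f{gh}=\frac12$, which is not a
ghost layer. Theorems~\ref{thm:blocks} and~\ref{thm:main} and
Corollary~\ref{cor:value} require no restriction on $L$.
\end{rem}

\end{document}
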